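\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Neutral plasmas on the line]{Decay and final state of arbitrary neutral two-species solutions of the one-dimensional Vlasov--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Vlasov--Poisson system on the line for a neutral plasma of ions and electrons, with no external potential. For data of any size and any mass ratio, we prove that the electric energy decays algebraically. Only three moments of the data enter the estimate. As a consequence, almost every particle has an asymptotic velocity, both species have the same asymptotic velocity distribution, and the total energy ends up divided between them in proportion to their masses. We also show that plasma oscillations prevent the decay exponent from exceeding $1/2$. The pseudoconformal identity has the wrong sign in one dimension. We repair it by pairing ions and electrons of equal rank, and we control fast particles through the energy flux across a characteristic.
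\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper concerns the expansion into vacuum of a collisionless plasma of ions $(+)$ and electrons $(-)$ on the line,
\begin{equation}\label{eq:VP}
\pr_tf_\pm+v\pr_xf_\pm\pm\frac1{m_\pm}E\,\pr_vf_\pm=0,
\end{equation}
where
\[
E=M_+-M_-,\qquad M_\pm(t,x)=\int_{-\infty}^xn_\pm(t,y)\,dy,\qquad n_\pm=\int_\R f_\pm\,dv .
\]
Here $f_\pm\ge0$, and $m_\pm>0$ is the mass per unit charge of each species. The plasma is neutral. By a choice of units we may assume
\begin{equation}\label{eq:norm}
\iint f_+\,dx\,dv=\iint f_-\,dx\,dv=1,\qquad m_++m_-=1,
\end{equation}
and we write $\beta=m_+m_-$ for the reduced mass. In particular $|E|\le1$. It is convenient to prescribe the data at $t=1$. The energy
\[
\mathcal H=\sum_\pm\frac{m_\pm}2\iint v^2f_\pm\,dx\,dv+\frac12\int E^2\,dx
\]
is constant in time.

In one dimension the attraction between opposite charges does not weaken with distance. A single ion and a single electron oscillate around each other forever, and their electric energy does not decay. The basic question for \eqref{eq:VP} is whether a continuous plasma can also keep part of its energy in this form, for instance by breaking into many small oscillating dipoles. We show that it cannot.

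\subsection{Previous work}
In three dimensions, small solutions decay at the free rate \cite{BD85} and exhibit modified scattering \cite{CK16,IPWW22}. Pankavich \cite{Pan22} obtained the same asymptotics for several species, assuming enough decay of the field; see \cite{MPB25} for the rates that occur in neutral plasmas. For large plasmas, the fundamental estimate is the bound $\|E(t)\|_{L^2}^2\les t^{-1}$ of Illner and Rein \cite{IR96} and Perthame \cite{Per96}. Recent large-data results such as \cite{Wan26} still start from it. It comes from the pseudoconformal identity, which in dimension $d$ reads
\begin{equation}\label{eq:pc}
t\frac d{dt}(K+W)=-2K-(d-2)W .
\end{equation}
Here $W$ is the electric energy and $K$ is the kinetic energy relative to the flow $v=x/t$; see also \cite{DR01}. When $d=1$ the last term is positive, and the argument fails.

On the line, the large-data asymptotics are much better understood when all particles repel each other. For a single species we refer to Batt, Kunze and Rein \cite{BKR98} and Schaeffer \cite{Sch07}. Huang \cite{Hua26}, whose paper is our starting point, proved modified scattering for large solutions of the single-species problem in the potential $-x^2/2$. His proof relies on the exponential dispersion produced by that potential and on the inequality $\pr_xE\ge0$. Equation \eqref{eq:VP} has neither property.

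For \eqref{eq:VP}, Glassey, Pankavich and Schaeffer \cite{GPS08} discovered an identity which gives
\begin{equation}\label{eq:GPS}
\int_1^\infty\!\!\int E^2(n_++n_-)\,dx\,dt<\infty,
\end{equation}
and they deduced that $\|E(t)\|_{L^\infty}\to0$; see also \cite{GPS09,GPS10}. The densities are expected to decay like $t^{-1}$ and may be much smaller where the field lives, so \eqref{eq:GPS} does not control the electric energy. To our knowledge, neither $\|E(t)\|_{L^2}\to0$ nor the existence of asymptotic velocities was known for general data.

In the physics literature, this expansion is a standard model for the acceleration of ions by hot electrons. It has been studied numerically \cite{MMF93} and through special solutions in the quasineutral approximation \cite{DS98,KB03}. These works describe electrons that cool and hand their energy to the ions, until both species move together. Theorem \ref{thm:final} proves this scenario for general data, without assuming quasineutrality.

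\subsection{Main results}
We assume \eqref{eq:norm} and
\begin{equation}\label{eq:data}
(1+v^2)f_\pm(1)\in L^\infty(\R^2),\qquad C_0:=1+\sum_\pm\iint(|x|^3+|v|^3)f_\pm(1)\,dx\,dv<\infty .
\end{equation}
There is then a unique global solution, transported by its characteristics $(x(t),v(t))$; see Appendix~\ref{app}. Our first theorem gives the decay of the electric energy.

\begin{theorem}\label{thm:decay}
There are absolute constants $c,C>0$ such that, with $\kappa=c\beta$, every solution of \eqref{eq:VP} satisfying \eqref{eq:norm} and \eqref{eq:data} obeys
\begin{equation}\label{eq:decay}
\int E^2(t,x)\,dx+\sum_\pm m_\pm\iint\Big|v-\frac xt\Big|^2f_\pm(t,x,v)\,dx\,dv\le\frac{CC_0}\beta\,t^{-\kappa},\qquad t\ge1 .
\end{equation}
In addition, every characteristic satisfies
\begin{equation}\label{eq:growth}
|v(t)-v(1)|\le\frac{CC_0^{1/3}}\beta\,t^{(1-\kappa)/3}.
\end{equation}
\end{theorem}

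\begin{remark}\leavevmode
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item There is no assumption of smallness, symmetry, differentiability or compact support. The first condition in \eqref{eq:data} is used only qualitatively.
\item Since $n_\pm^3\les\|f_\pm\|_{L^\infty}^2\int|v-x/t|^2f_\pm\,dv$, we also obtain $\|n_\pm(t)\|_{L^3}=O(t^{-\kappa/3})$. The Gagliardo--Nirenberg inequality then gives $\|E(t)\|_{L^\infty}=O(t^{-3\kappa/7})$.
\item The theorem is false for point charges, as the two-body example shows. The proof uses in an essential way that $n_\pm(t)$ have no atoms.
\end{enumerate}
\end{remark}

The second theorem identifies the final state.

\begin{theorem}\label{thm:final}
Under the same assumptions, the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For $f_\pm(1)$-almost every characteristic of either species, the limit $v_\infty=\lim_{t\to\infty}x(t)/t$ exists, and
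\[
\|x(t)/t-v_\infty\|_{L^2(f_\pm(1))}+\|v(t)-v_\infty\|_{L^2(f_\pm(1))}=O(t^{-\kappa/2}).
\]
\item The law $\mu$ of $v_\infty$ is the same for ions and for electrons.
\item We have $\frac12\int v^2\,d\mu=\mathcal H$, and
\[
\frac{m_\pm}2\iint v^2f_\pm(t,x,v)\,dx\,dv=m_\pm\mathcal H+O(t^{-\kappa/2}).
\]
\end{enumerate}
\end{theorem}

For free transport the left side of \eqref{eq:decay} decays like $t^{-2}$. The last theorem shows that the nonlinear problem is far from this rate.

\begin{theorem}\label{thm:lower}
Fix $m_\pm$. For every $\gamma>1/2$ and $A>0$ there are data $f_\pm(1)\in C_c^\infty((-1,2)^2)$ satisfying \eqref{eq:norm}, and a time $T>1$, such that
\[
\int E^2(T,x)\,dx\ge A\,T^{-\gamma}.
\]
In particular, no estimate of the form \eqref{eq:decay} holds with $\kappa>1/2$.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item By Theorem \ref{thm:final}(iii), the ions receive the fraction $m_+/(m_++m_-)$ of the total energy, however that energy is distributed initially.
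\item The best exponent in \eqref{eq:decay} lies in $[c\beta,1/2]$, and we do not determine it. Theorem \ref{thm:lower} concerns the uniform estimate, not the rate of one fixed solution.
\item We do not prove strong convergence of $f_\pm$ along modified characteristics. The positivity in Lemma~\ref{lem:force} is specific to two species, and we make no claim for three or more.
\end{enumerate}
\end{remark}

\subsection{Difficulties and ideas of the proof}
Let $H=K+W$ and $\tau=\log t$. By \eqref{eq:pc}, $dH/d\tau=W-2K$. Decay therefore requires an averaged inequality $2K\ge(1+c)W$ with some $c>0$. A bound pair satisfies $2K=W$ on average, so we need a strict gain that distinguishes a continuous plasma from a gas of dipoles. The dipoles may have any charge and any length, and the gain must be uniform over all these scales.

\subsubsection*{Pairing by rank}
Order each species from left to right, and pair the ion and the electron that have the same rank $a\in(0,1)$. Let $Y(a)$ be their center of mass. The pairs of rank above $a$ form a neutral system, and the remaining pairs always push this system to the right. Thus the pairs behave like a purely repulsive gas. This replaces the inequality $\pr_xE\ge0$.

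To extract the electric energy from this repulsion, we use as a multiplier the quantile function $Z$ of the mixture $\frac12(n_++n_-)$. Across the rank $\frac12(M_++M_-)(x)$ the force is at least $E(x)^2/4$. Integration in $x$ produces $W/2$, with no decomposition into scales. Adding a small multiple of the resulting inequality to the virial inequality for the pairs gives the strict gain.

\subsubsection*{Control of fast particles}
The error terms involve the mean square distance $D$ between partners, measured in the variable $x/t$. This is not controlled by $W$, because a small amount of very fast charge can carry a lot of energy while creating almost no field. We need to know that velocities grow no faster than $(tH)^{1/3}$. This is the scale-invariant bound, and even a logarithmic loss would destroy the algebraic rate in our argument. We obtain it by computing the energy flux across a fast characteristic, together with an induction over dyadic speeds.

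\subsubsection*{Plasma oscillations}
At density $t^{-1}$, a small displacement $d$ of the electrons obeys $\ddot d=-d/(\beta t)$. The corresponding electric energy is of order $t^{-1/2}$. We construct nonlinear solutions that follow this law up to time $T$ with amplitude $T^{-\delta}$, for any $\delta>0$.

\medskip
Several ingredients are borrowed. Quantile functions are a classical tool for one-dimensional interacting particles; see \cite{BGSW13}. The choice $\Psi(a)=a$ in Lemma~\ref{lem:convex} recovers \eqref{eq:GPS}. The flux estimate is modeled on the light cone estimates for the Vlasov--Maxwell system \cite{GS90}, and the separation of slow and fast particles on short time intervals goes back to \cite{Pf92}. The use of analytic norms for oscillating cold plasmas follows Grenier \cite{Gr96}.

\subsection{Organization}
Section~\ref{sec:pre} sets up the variables. The modified energy is constructed in Section~\ref{sec:mod}, and fast particles are treated in Section~\ref{sec:fast}. Theorems~\ref{thm:decay} and~\ref{thm:final} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:lower} in Section~\ref{sec:osc}. Appendix~\ref{app} contains the finite-time theory.

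\section{Preliminaries}\label{sec:pre}
\subsection{Expanding variables}
Label the particles of each species by their initial data. This gives two probability spaces $\Omega_\pm=(\R^2,f_\pm(1)\,dx\,dv)$. Let $\Omega$ be their disjoint union, with measure $d\omega$ of total mass two. On $\Omega_\pm$ put $\mathsf e=\pm1$ and $m=m_\pm$, so that $m\ddot x=\mathsf eE(t,x)$. Set
\[
\tau=\log t,\qquad q=\frac xt,\qquad w=v-\frac xt,\qquad p=tw .
\]
From now on a prime denotes $d/d\tau$, and $E$, $M_\pm$ are regarded as functions of $(\tau,q)$. The characteristics satisfy
\begin{equation}\label{eq:char}
q'=w,\qquad m(w'+w)=\mathsf e\,tE,\qquad mp'=\mathsf e\,t^2E .
\end{equation}
Define
\[
K=\frac12\int_\Omega mw^2\,d\omega,\qquad W=\frac t2\int_\R E^2\,dq,\qquad H=K+W,\qquad I=\frac12\int_\Omega mq^2\,d\omega .
\]
The left side of \eqref{eq:decay} equals $2H$. These quantities are finite, since $|E|\le1$ and $\|E\|_{L^1_q}\le\int_\Omega|q|\,d\omega$. Moreover $H(0)\les C_0$.

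\begin{lemma}\label{lem:id}
We have
\begin{equation}\label{eq:id}
H'=W-2K,\qquad I''+I'=2K-W .
\end{equation}
For every $C^1$ curve $\gamma(\tau)$,
\begin{equation}\label{eq:flux}
\frac12\gamma'E^2(\tau,\gamma)=\frac d{d\tau}\,\frac12\int_{-\infty}^{\gamma}E^2\,dq+\int_\Omega\one_{\{q<\gamma\}}\,t^{-3}\Big(\frac{mp^2}2\Big)'d\omega .
\end{equation}
\end{lemma}

\begin{proof}
By the continuity equations, $\pr_\tau E=-j$, where $j\in L^1_q$ is the image of $\mathsf ew\,d\omega$ under $q$. Since $E$ is bounded and continuous,
\[
\frac d{d\tau}\,\frac12\int_{-\infty}^{\gamma}E^2\,dq=\frac12\gamma'E^2(\tau,\gamma)-\int_\Omega\one_{\{q<\gamma\}}\,\mathsf ewE\,d\omega .
\]
By \eqref{eq:char}, $\mathsf ewE=t^{-3}(mp^2/2)'$, which gives \eqref{eq:flux}. The same computation on the whole line gives $W'=W-t\int\mathsf ewE\,d\omega$. Adding $K'=-2K+t\int\mathsf ewE\,d\omega$ proves the first identity in \eqref{eq:id}. Finally,
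\[
I''+I'=2K+t\int_\R qE\,\pr_qE\,dq=2K-W .\qedhere
\]
\end{proof}

\subsection{Quantile functions}
For $a\in(0,1)$ let
\[
X_\pm(\tau,a)=\inf\{q:M_\pm(\tau,q)\ge a\},\qquad Z(\tau,a)=\inf\big\{q:\tfrac12(M_++M_-)(\tau,q)\ge a\big\},
\]
and set
\[
Y=m_+X_++m_-X_-,\qquad \Delta=X_+-X_-,\qquad D=\int_0^1\Delta^2\,da .
\]
The functions $X_\pm,Y,Z$ are nondecreasing in $a$. Both $Y$ and $Z$ lie between $X_+$ and $X_-$. Denoting by $\|\cdot\|$ the norm of $L^2(0,1)$, we therefore have
\begin{equation}\label{eq:split}
\|Z-Y\|^2\le D,\qquad I=\frac12\|Y\|^2+\frac\beta2D .
\end{equation}

The function $X_\pm$ is the nondecreasing rearrangement of $q$ on $\Omega_\pm$, and $Z$ is that of $q$ on $(\Omega,\frac12d\omega)$. Rearrangement does not increase $L^2$ distances. Hence these functions are locally Lipschitz in $\tau$ with values in $L^2(0,1)$, and for almost every $\tau$,
\begin{equation}\label{eq:speed}
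\|Y'\|^2+\beta\|\Delta'\|^2=\sum_\pm m_\pm\|X_\pm'\|^2\le2K,\qquad \|Z'\|^2\le\frac12\int_\Omega w^2\,d\omega\le\frac K\beta .
\end{equation}
The last step uses $m_\pm\ge\beta$.

\subsection{Notation}
The scalar product of $L^2(0,1)$ is $\la\cdot,\cdot\ra$. In Sections~\ref{sec:pre}--\ref{sec:main}, the constants $c,C$ and those implicit in $\les$ are absolute. Constants implicit in $O(\cdot)$ may depend on the data and on $\beta$. Differential inequalities are understood in the sense of distributions on $\tau>0$.

\section{A modified energy}\label{sec:mod}
The total force on the pair of rank $a$ is
\[
F(\tau,a)=E\big(\tau,X_+(\tau,a)\big)-E\big(\tau,X_-(\tau,a)\big).
\]
We first show that it is repulsive, and that it controls the electric energy.

\begin{lemma}\label{lem:force}
For every nondecreasing $\psi\in L^2(0,1)$ we have $\la F,\psi\ra\ge0$. Moreover,
\begin{equation}\label{eq:gain}
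t\la F,Z\ra\ge\frac W2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $k(a,b)=\one_{\{b<a\}}-\one_{\{X_-(b)<X_+(a)\}}$. The densities have no atoms, so $M_\pm(X_\pm(a))=a$, and the set $\{X_+(a)=X_-(b)\}$ is null. It follows that
\[
E(X_+(a))=a-M_-(X_+(a))=\int_0^1k(a,b)\,db,\qquad E(X_-(b))=M_+(X_-(b))-b=\int_0^1k(a,b)\,da .
\]
Up to a null set, $k=\operatorname{sgn}(a-b)\one_{\mathcal I}$, where
\[
\mathcal I=\big\{(a,b):(a-b)\big(X_+(a)-X_-(b)\big)<0\big\}.
\]
Therefore
\begin{equation}\label{eq:inv}
\la F,\psi\ra=\iint k(a,b)\big(\psi(a)-\psi(b)\big)\,da\,db=\iint_{\mathcal I}|\psi(a)-\psi(b)|\,da\,db\ge0 .
\end{equation}

Now take $\psi=Z$. By Fubini's theorem, the right side of \eqref{eq:inv} is the integral over $q\in\R$ of the measure of those $(a,b)\in\mathcal I$ for which $q$ lies between $Z(a)$ and $Z(b)$. Suppose $E(q)>0$, and consider the square
\[
M_-(q)<b<\tfrac12\big(M_+(q)+M_-(q)\big)<a<M_+(q).
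\]
On it we have $X_+(a)\le q<X_-(b)$, so $(a,b)\in\mathcal I$. We also have $Z(b)\le q<Z(a)$. The square has area $E(q)^2/4$. If $E(q)<0$, exchange the two species. Thus $\la F,Z\ra\ge\frac14\int E^2dq=W/(2t)$.
\end{proof}

Particles of the same species cross, so $Y$ does not solve Newton's equation. The next lemma says that the defect has a sign.

\begin{lemma}\label{lem:convex}
Let $\Psi$ be locally Lipschitz in $\tau$ with values in $L^2(0,1)$, and nondecreasing in $a$. Then
\begin{equation}\label{eq:convex}
\la Y',\Psi\ra'+\la Y',\Psi\ra\ge\la Y',\Psi'\ra+t\la F,\Psi\ra .
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $\Psi=\psi$ does not depend on time. Regard $g=t\la Y,\psi\ra$ and $b=\la F,\psi\ra$ as functions of $t$. Both are continuous. Fix $t_0=e^{\tau_0}$, and let $a_0(\omega)=M_\pm(\tau_0,q(\tau_0,\omega))$ be the rank of the particle $\omega\in\Omega_\pm$ at that time. It is uniformly distributed on each $\Omega_\pm$. By the Hardy--Littlewood rearrangement inequality,
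\[
g(t)\ge g_0(t):=\int_\Omega m\,x(t,\omega)\,\psi(a_0(\omega))\,d\omega,\qquad g(t_0)=g_0(t_0).
\]
The function $g_0$ is $C^2$, and $\ddot g_0(t_0)=b(t_0)$.

Let $\ddot B=b$. For $\varepsilon>0$, the function $g-B+\varepsilon t^2$ is touched from below at each point by a $C^2$ function with positive second derivative there. After subtraction of any affine function, it has no interior local maximum, so it is convex. Letting $\varepsilon\to0$ gives $\ddot g\ge b$. In the variable $\tau$ this reads
\[
\la Y,\psi\ra''+\la Y,\psi\ra'\ge t\la F,\psi\ra .
\]

Equivalently,
\begin{equation}\label{eq:weak}
\int_0^\infty\big(\la Y',\Phi-\Phi'\ra-t\la F,\Phi\ra\big)\,d\tau\ge0
\end{equation}
for $\Phi=\chi(\tau)\psi(a)$, where $\chi\ge0$ is Lipschitz and compactly supported in $(0,\infty)$. Now let $\Phi=\chi\Psi$ with $\Psi$ as in the statement. The piecewise linear interpolants of $\Phi$ in time converge to $\Phi$ in $H^1_\tau L^2_a$. Each of them is a finite sum of nonnegative hat functions multiplied by nondecreasing functions of $a$. Hence \eqref{eq:weak} holds for $\Phi$, and this is \eqref{eq:convex}.
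\end{proof}

\begin{proposition}\label{prop:L}
For $0<\lambda\le\beta/4$, define
\[
\mathcal L=\Big(1+\frac\lambda4\Big)H+\mathcal V,\qquad \mathcal V=\frac\beta2(D'+D)-\lambda\la Y',Z-Y\ra .
\]
Then
\begin{equation}\label{eq:L}
0\le\mathcal L\le3H+\beta D\quad\text{a.e.},\qquad \mathcal L'\le-\frac\lambda4H+\lambda^2D .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:split}, \eqref{eq:speed} and the Cauchy--Schwarz inequality,
\[
\Big|\mathcal V-\frac\beta2D\Big|\le\sqrt D\,\big(\beta\|\Delta'\|+\lambda\|Y'\|\big)\le\sqrt{\beta D}\,\sqrt{2K\Big(1+\frac{\lambda^2}\beta\Big)}\le\frac\beta2D+\Big(1+\frac\lambda4\Big)K .
\]
This proves the two bounds for $\mathcal L$.

Let $\Psi=(1-\lambda)Y+\lambda Z$, which is nondecreasing in $a$. By \eqref{eq:split},
\[
\mathcal V=I'-\la Y',\Psi\ra+\frac\beta2D,\qquad \la Y',\Psi\ra-I'+\frac\beta2D'=\lambda\la Y',Z-Y\ra .
\]
Differentiating the first identity and using \eqref{eq:id} and Lemma~\ref{lem:convex}, we find
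\[
\mathcal V'\le2K-W-t\la F,\Psi\ra-(1-\lambda)\|Y'\|^2+\lambda\la Y',Z-Y-Z'\ra .
\]
Lemma~\ref{lem:force} gives $t\la F,\Psi\ra\ge\lambda W/2$. The last term is at most $\frac12\|Y'\|^2+\lambda^2(D+\|Z'\|^2)$. Hence, by \eqref{eq:speed},
\[
\mathcal V'\le\Big(2+\frac{\lambda^2}\beta\Big)K-\Big(1+\frac\lambda2\Big)W+\lambda^2D .
\]
Add $(1+\frac\lambda4)H'=(1+\frac\lambda4)(W-2K)$ and use $\lambda^2/\beta\le\lambda/4$.
\end{proof}

\section{Fast particles and charge separation}\label{sec:fast}
It remains to bound $D$ in terms of $H$. We begin with an estimate along individual characteristics.

\begin{proposition}\label{prop:fast}
Let $J\subset[0,\infty)$ be a compact interval of length at most one, with left endpoint $\tau_0$. Put $t_0=e^{\tau_0}$ and $h=\max_JH$. Then every characteristic of either species satisfies
\begin{equation}\label{eq:osc}
\max_Jp-\min_Jp\les t_0\Big(\frac{t_0h}{\beta^2}\Big)^{1/3}.
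\end{equation}
\end{proposition}

\begin{proof}
Note that $h>0$. For $P>0$ set
\[
\ell(P)=\frac{c_1\beta^2P^3}{t_0^4h},
\]
where $c_1$ is a small absolute constant. We claim that the following statement holds for every $P>0$.

\smallskip
\noindent$(\mathrm S_P)$\quad If $J_1\subset J$ is a compact interval with $|J_1|\le\ell(P)$, then every characteristic with $\max_{J_1}|p|\ge P$ satisfies $\int_{J_1}|p'|\,d\tau\le P/4$.

\smallskip
Assume the claim, and choose $P$ with $\ell(P)=1$. Each characteristic either has $|p|<P$ on $J$, or has total variation of $p$ at most $P/4$ on $J$. This proves \eqref{eq:osc}.

Since $|p'|\le t^2/\beta$ and $\ell(P)/P\to0$ as $P\to0$, the statement $(\mathrm S_P)$ holds for all sufficiently small $P$. It therefore suffices to deduce $(\mathrm S_P)$ from $(\mathrm S_{P/2})$.

\smallskip
\noindent\textbf{Step 1. The flux across a fast characteristic.}
Let $|J_1|\le\ell(P)$, and let $(\gamma,\pi)$ be the $(q,p)$ coordinates of a characteristic with $|\pi(\tau_*)|\ge P$ for some $\tau_*\in J_1$. By reflection we may assume $\pi(\tau_*)\ge P$. Let $J_2$ be the largest interval in $J_1$ that contains $\tau_*$ and on which $\pi\ge P/2$. Divide it into eight intervals of length at most $\ell(P/2)$, and let $J_3=[\tau_1,\tau_2]$ be one of them. Integrating \eqref{eq:flux} gives
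\begin{equation}\label{eq:flux2}
\frac12\int_{J_3}\gamma'E^2(\tau,\gamma)\,d\tau\le\frac h{t_0}+\int_\Omega\Theta\,d\omega,\qquad \Theta=\int_{J_3}\one_{\{q<\gamma\}}\,t^{-3}\Big(\frac{mp^2}2\Big)'d\tau .
\end{equation}

\smallskip
\noindent\textbf{Step 2. Slow particles.}
Suppose $|p|<P/2$ on $J_3$. Then $(\gamma-q)'=(\pi-p)/t>0$. The set of times in $J_3$ at which $q<\gamma$ is therefore empty or an interval ending at $\tau_2$. We integrate by parts and discard the nonpositive term at the left endpoint:
\[
\Theta\le\frac{mp^2}{2t^3}\Big|_{\tau=\tau_2}+3\int_{J_3}\frac{mp^2}{2t^3}\,d\tau .
\]
Since $\int_\Omega mp^2/(2t^3)\,d\omega=K/t$, these particles contribute at most $4h/t_0$ to \eqref{eq:flux2}.

\smallskip
\noindent\textbf{Step 3. Fast particles.}
Suppose $\bar p:=\max_{J_3}|p|\ge P/2$. By $(\mathrm S_{P/2})$ we have $\int_{J_3}|p'|\le\bar p/4$, and so $\bar p\le\frac43|p(\tau_2)|$. Thus, however often this particle crosses $\gamma$,
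\[
\Theta\le\frac{m\bar p^2}{4t_0^3}\le\frac{m\,p(\tau_2)^2}{2t_0^3}.
\]
These particles contribute at most $e^2h/t_0$.

\smallskip
\noindent\textbf{Step 4. Conclusion.}
On $J_2$ we have $\gamma'=\pi/t\ge P/(2et_0)$. Summing \eqref{eq:flux2} over the eight intervals gives
\[
\int_{J_2}E^2(\tau,\gamma)\,d\tau\les\frac hP .
\]
By \eqref{eq:char} and the Cauchy--Schwarz inequality,
\[
\int_{J_2}|\pi'|\,d\tau\les\frac{t_0^2}\beta\Big(\frac{\ell(P)h}P\Big)^{1/2}=\sqrt{c_1}\,P .
\]
We fix $c_1$ so that the left side is at most $P/4$. Then $\pi\ge3P/4$ on $J_2$, which forces $J_2=J_1$. This proves $(\mathrm S_P)$.
\end{proof}

Velocities depend on the past values of $H$. We record these in the function
\begin{equation}\label{eq:G}
G(\tau)=C_0e^{-\tau/4}+\int_0^\tau e^{-(\tau-\sigma)/4}H(\sigma)\,d\sigma,\qquad G'=H-\frac G4 .
\end{equation}
By \eqref{eq:id}, $|H'|\le2H$. Together with $H(0)\les C_0$, this gives
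\begin{equation}\label{eq:HG}
H\les G .
\end{equation}

\begin{proposition}\label{prop:D}
Let $r=(tG/\beta^2)^{1/3}$. Every characteristic satisfies $|v(t)-v(1)|\les r$, and
\begin{equation}\label{eq:D}
\beta D\les G .
\end{equation}
\end{proposition}

\begin{proof}
The function $e^{\tau/4}G$ is nondecreasing and at least one. Hence
\begin{equation}\label{eq:r}
r(\sigma)\le e^{-(\tau-\sigma)/4}r(\tau)\quad(0\le\sigma\le\tau),\qquad r(\tau)\ge t^{1/4}.
\end{equation}
Apply Proposition~\ref{prop:fast} on the intervals $[\tau-k-1,\tau-k]\cap[0,\tau]$, $k\ge0$. By \eqref{eq:HG} and \eqref{eq:r}, the oscillation of $p$ on the $k$th interval is at most $Ce^{-k}t\,r(\tau)$. Summing, we get $|p(\tau)-p(0)|\les t\,r(\tau)$. Dividing by $t$, and then integrating with the help of \eqref{eq:r}, gives
\[
\big|w(\tau)-e^{-\tau}w(0)\big|+\big|q(\tau)-q(0)-(1-e^{-\tau})w(0)\big|\le Cr(\tau).
\]
Since $v=q+w$, the velocity bound follows.

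Put $R=(C+1)r$ and $\zeta=|q(0)|+|w(0)|$. Then $(|q|-R)_+\le(\zeta-r)_+$. Let $X_\pm^R$ be the truncation of $X_\pm$ to $[-R,R]$. The tails satisfy
\[
\sum_\pm\|X_\pm-X_\pm^R\|^2=\int_\Omega(|q|-R)_+^2\,d\omega\le\frac1r\int_\Omega\zeta^3\,d\omega\les C_0t^{-1/4}\le G .
\]
The area between two quantile functions equals the area between the corresponding distribution functions. Therefore
\[
\|X_+^R-X_-^R\|^2\le2R\int_{-R}^R|E|\,dq\le4\Big(\frac{R^3W}t\Big)^{1/2}\les\frac{\sqrt{GW}}\beta\les\frac G\beta .
\]
These two estimates prove \eqref{eq:D}.
\end{proof}

\section{Decay and the final state}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Take $\lambda=c_2\beta$, with an absolute constant $c_2\le1/4$, and set
\[
\mathcal N=\mathcal L+\frac\lambda4G .
\]
By \eqref{eq:L}, \eqref{eq:HG} and \eqref{eq:D},
\[
\frac\lambda4G\le\mathcal N\le CG\quad\text{a.e.}
\]
By \eqref{eq:L}, \eqref{eq:G} and \eqref{eq:D},
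\[
\mathcal N'\le-\frac\lambda{16}G+\lambda^2D\le-\lambda\Big(\frac1{16}-Cc_2\Big)G .
\]
Choose $c_2$ so that $Cc_2\le1/32$. Then $\mathcal N'\le-\kappa\mathcal N$, with $\kappa=c\beta$ for an absolute $c>0$. Thus $e^{\kappa\tau}\mathcal N$ agrees almost everywhere with a nonincreasing function, whose limit at $\tau=0$ is at most $CC_0$. Since $G$ is continuous,
\begin{equation}\label{eq:Gdecay}
G\les\frac{C_0}\beta\,t^{-\kappa}\qquad\text{for all }t\ge1 .
\end{equation}
Now \eqref{eq:decay} follows from \eqref{eq:HG}, and \eqref{eq:growth} from Proposition~\ref{prop:D}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:final}]
By \eqref{eq:decay}, $\|w(\tau)\|_{L^2(\Omega)}=O(e^{-\kappa\tau/2})$. Minkowski's inequality gives
\[
\Big\|\int_\tau^\infty|q'(\sigma)|\,d\sigma\Big\|_{L^2(\Omega)}=O(t^{-\kappa/2}).
\]
Hence $q$ has a limit $v_\infty$ almost everywhere, and converges to it in $L^2(\Omega)$ at this rate. The same rate holds for $v=q+w$. This proves (i).

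It follows that $X_\pm$ converges in $L^2(0,1)$ to the quantile function of $v_\infty$ on $\Omega_\pm$. The two limits coincide, because $D\to0$ by \eqref{eq:D} and \eqref{eq:Gdecay}. This proves (ii).

By (i) and (ii), the kinetic energy of each species is $\frac12m_\pm\int v^2d\mu+O(t^{-\kappa/2})$. Since $W\to0$ and $m_++m_-=1$, conservation of energy gives $\frac12\int v^2d\mu=\mathcal H$. This proves (iii).
\end{proof}

\section{Slowly decaying plasma oscillations}\label{sec:osc}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $\delta>0$ with $\frac12+2\delta<\gamma$, and an integer $N\ge2+1/\delta$. Constants in this proof may depend on $\beta$ and $N$. Let $T$ be large and put $\varepsilon=T^{-\delta}$. We first construct a cold solution and then smooth it.

\smallskip
\noindent\textbf{Step 1. The cold system.}
Suppose that each species has a single relative velocity $w_\pm(\tau,q)$ at each point, and write $M_\pm=q+\eta_\pm$. The equations become
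\begin{equation}\label{eq:cold}
\pr_\tau\eta_\pm+w_\pm=-w_\pm\pr_q\eta_\pm,\qquad \pr_\tau w_\pm+w_\pm\mp\frac t{m_\pm}(\eta_+-\eta_-)=-w_\pm\pr_qw_\pm .
\end{equation}
We seek solutions that are odd and $2$-periodic in $q$. Introduce
\begin{align*}
U_1&=t^{3/4}(\eta_+-\eta_-),&U_2&=t^{1/4}(w_+-w_-),\\
V_3&=t^{1/2}\sum_\pm m_\pm w_\pm,&V_4&=t^{1/2}\sum_\pm m_\pm(\eta_\pm-w_\pm).
\end{align*}
The linear part of \eqref{eq:cold} is
\[
U_1'=\tfrac34U_1-\sqrt t\,U_2,\qquad U_2'=\beta^{-1}\sqrt t\,U_1-\tfrac34U_2,\qquad V_3'=-\tfrac12V_3,\qquad V_4'=\tfrac12V_4 .
\]
The first two equations have a fundamental matrix given by Bessel functions,
\[
S(\tau)=t^{1/4}\begin{pmatrix}\mathsf J_1&\mathsf Y_1\\ \beta^{-1/2}\mathsf J_2&\beta^{-1/2}\mathsf Y_2\end{pmatrix}\big(2\sqrt{t/\beta}\big).
\]
It is bounded for $\tau\ge0$. Its determinant is constant because the system has zero trace, so $S^{-1}$ is bounded too. Put $(V_1,V_2)^{\mathsf T}=S^{-1}(U_1,U_2)^{\mathsf T}$.

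The unknowns $w_\pm$ and $\eta_\pm$ are linear in $V=(V_1,\dots,V_4)$, with coefficients $O(t^{-1/4})$ and $O(t^{-1/2})$ respectively. The two quadratic terms in \eqref{eq:cold} thus carry factors $t^{-3/4}$ and $t^{-1/2}$, which compensate the weights above. Therefore \eqref{eq:cold} takes the form
\begin{equation}\label{eq:V}
\pr_\tau V=LV+B_\tau[V,\pr_qV],\qquad L=\operatorname{diag}\big(0,0,-\tfrac12,\tfrac12\big),
\end{equation}
where the bilinear maps $B_\tau:\R^4\times\R^4\to\R^4$ are uniformly bounded.

\smallskip
\noindent\textbf{Step 2. An approximate solution.}
Let $V^{(1)}=(\sin\pi q,0,0,0)$. For $2\le k\le N$ solve
\[
\pr_\tau V^{(k)}=LV^{(k)}+\sum_{i+j=k}B_\tau[V^{(i)},\pr_qV^{(j)}],
\]
integrating the first three components from $\tau=0$ and the fourth from $\tau=\infty$. By induction, $V^{(k)}$ is a sine polynomial of degree at most $k$, with coefficients $O((1+\tau)^{k-1})$. Set $V^a=\sum_{k\le N}\varepsilon^kV^{(k)}$.

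For $0\le\tau\le\log T$ we use the algebra norm
\[
|g|_\tau=\sum_{\xi\in\pi\mathbb Z}e^{(2-\tau/\log T)|\xi|}\,|\hat g(\xi)| .
\]
If $T$ is large, then $|V^a|_\tau+|\pr_qV^a|_\tau\les\varepsilon$, and $V^a$ solves \eqref{eq:V} up to an error of norm at most $C\varepsilon^{N+1}(\log T)^{2N}\le\varepsilon^N$.

\smallskip
\noindent\textbf{Step 3. An exact solution.}
Write $V=V^a+\varrho$ with $\varrho(0)=0$. As long as $|\varrho|_\tau\le\varepsilon$, equation \eqref{eq:V} gives
\[
\frac d{d\tau}|\varrho|_\tau\le\Big(C\varepsilon-\frac1{\log T}\Big)|\pr_q\varrho|_\tau+\Big(\frac12+C\varepsilon\Big)|\varrho|_\tau+\varepsilon^N\le|\varrho|_\tau+\varepsilon^N .
\]
Hence $|\varrho|_\tau\le T\varepsilon^N\le\varepsilon^2$ on $[0,\log T]$. The estimate holds uniformly for the Fourier truncations of the equation for $\varrho$, which are ordinary differential equations and preserve oddness. By compactness we obtain an exact solution, analytic in $q$, with
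\[
\eta_+-\eta_-=\varepsilon t^{-3/4}\Big(t^{1/4}\mathsf J_1\big(2\sqrt{t/\beta}\big)\sin\pi q+O(\varepsilon\log T)\Big).
\]

By symmetry, $\eta_\pm$ and $w_\pm$ vanish at $q=0$ and $q=1$. They are $O(\varepsilon)$ in $C^1$. For $a\in[0,1]$ define $x_\pm(t,a)=tq$, where $q+\eta_\pm(\tau,q)=a$. With $a$ uniformly distributed, these particles have densities at most $2$. They generate the field $E=\eta_+-\eta_-$ for $0\le q\le1$, and $E=0$ elsewhere. By \eqref{eq:cold} they satisfy $m_\pm\ddot x_\pm=\pm E$.

We let $T\to\infty$ along values for which $2\sqrt{T/\beta}$ is a local maximum of $\mathsf J_1$. Then, at time $T$,
\[
\int E^2\,dx=T\int_0^1(\eta_+-\eta_-)^2\,dq\gtrsim T^{-1/2-2\delta}.
\]
We fix such a $T$ for which this integral exceeds $2AT^{-\gamma}$.

\smallskip
\noindent\textbf{Step 4. Smooth data.}
At $t=1$ the particles lie within $O(\varepsilon)$ of the segment $\{0\le x=v\le1\}$. Add to each initial position and velocity an independent perturbation, with a smooth law supported in a disc of radius $h$. For small $h$ this produces data in $C_c^\infty((-1,2)^2)$ satisfying \eqref{eq:norm}. By Proposition~\ref{prop:time}(ii), the corresponding field at time $T$ converges uniformly to that of the cold solution as $h\to0$. Taking $h$ small completes the proof.
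\end{proof}

\appendix
\section{Finite-time existence and stability}\label{app}
The following facts are standard; compare \cite{Ha14}. We include the short proof.

\begin{proposition}\label{prop:time}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Under \eqref{eq:norm} and \eqref{eq:data}, equation \eqref{eq:VP} has a unique global solution whose densities are bounded on bounded time intervals. Its field is continuous, and Lipschitz in $x$ locally uniformly in $t$.
\item Let $x$ and $\tilde x$ be two families of trajectories on the same label spaces, each solving Newton's equation in its own field. Suppose that the densities of the first family are at most $n_*$ on $[1,T]$. Then, on $[1,T]$,
\[
\sup_\omega|x-\tilde x|+\|E-\tilde E\|_{L^\infty}\le C(n_*,T,\beta)\,\sup_\omega\big(|x-\tilde x|+|v-\tilde v|\big)\big|_{t=1}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
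We work in the original variables. Let $d(t)=\sup_\omega|x-\tilde x|$. Then
\[
M_\pm(t,y-d)\le\tilde M_\pm(t,y)\le M_\pm(t,y+d),
\]
so $\|E-\tilde E\|_{L^\infty}\le2n_*d$. Since $E$ is $n_*$-Lipschitz, $|\ddot x-\ddot{\tilde x}|\le3n_*d/\beta$. Gr\"onwall's inequality gives (ii), and with it uniqueness.

For existence, start from $E=0$ and iterate: transport the data in the given field, then compute the new field. Every iterate has $|E|\le1$, so velocities change by at most $T/\beta$ on $[1,T]$. By \eqref{eq:data}, the densities are bounded there uniformly along the iteration. The distances $d_k$ between successive families of trajectories then satisfy
\[
d_{k+1}(t)\le C_T\int_1^t\big(d_{k+1}+d_k\big)(s)\,ds .
\]
Thus $\sum_kd_k$ converges uniformly on $[1,T]$, and the limit is the required solution.
\end{proof}

\end{document}
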